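\documentclass[twocolumn,amssymb,aps,prl]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\wA}{\omega_\mathrm{A}}
\newcommand{\wL}{\omega_\mathrm{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Doppler-free interference of photons from all velocity classes of hot atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light scattered by two velocity classes of a hot vapor beats in photon coincidences, which allows Doppler-free spectroscopy without saturation. We show theoretically that a Doppler-free fringe can also be obtained in the mean photon rate, with every velocity class contributing in phase. The vapor is excited by a weak pulse train, and the backscattered light passes an interferometer whose delay equals the pulse period. The fringe phase gives the signed detuning and is independent of the temperature and of the observation angle. Its Fisher information is linear in the photon rate, whereas we prove that any analysis of the arrival times in the coincidence method is at best quadratic. At the photon rate of the existing experiment, the variance lies 50 to 130 times below this bound on the coincidence method, and the gap grows as the sample is diluted. We also derive the quantum limit for arbitrary probe states, $4/\Gamma^2$ per collected photon for a natural linewidth $\Gamma$. Laser light reaches one half of it, and entangled photon pairs attain it at any temperature.
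\end{abstract}

\maketitle

\section{Introduction}

Thermal motion randomizes the phase and the frequency of light scattered by an atomic vapor. Some coherence survives in particular geometries, as seen in photon bunching~\cite{dussaux} and in mirror-assisted backscattering far from resonance~\cite{cherroret}. Resolving a resonance below its Doppler width, however, usually requires a nonlinear response or the proximity of a wall~\cite{demtroder,carvalho}. Mika \emph{et al.}~\cite{mika} demonstrated a method that needs neither. A weak retro-reflected laser with detuning $\Delta$ selects two opposite velocity classes, and their forward and backward scattered fields beat at $2\Delta\cos\theta$ in the intensity correlation, where $\theta$ is the observation angle. They reached a stability of 0.3~MHz in 45~s and proposed the method for very dilute samples. It has three limitations. The signal consists of accidental photon pairs, which are rare in such samples. Only a few percent of the atoms are resonant. Finally, the beat gives only $|\Delta|$, and only between the width of the scattered spectra and the Doppler width.

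We propose an interferometer that removes these limitations, and we prove that it outperforms every possible analysis of the data of the coincidence method at low photon rates. We then find the highest precision per photon that linear scattering from a dilute hot vapor permits. The work is theoretical, and all numerical values for the proposed scheme are predictions.

Several ingredients are known. The correlation between absorbed and emitted frequencies is that of the redistribution function of Henyey and Hummer~\cite{henyey,hummer}, and the reversal of Doppler shifts in backward emission underlies the echo memory of Moiseev and Kr\"oll~\cite{moiseev}. Frequency combs address many velocity classes in Doppler-limited absorption~\cite{bresler} and in nonlinear spectroscopy with counter-propagating beams~\cite{barmes,pulkin}. Tsang and co-workers showed that optical processing before detection can turn a quadratic scaling of information into a linear one~\cite{tsang,ng}. Das \emph{et al.}~\cite{das} found the limit $16/\Gamma^2$ for one photon probing one fixed, losslessly coupled emitter. The new results here are the Doppler-free fringe from a single beam in linear response, a bound on direct counting that needs no expansion in the photon rate, and a tight limit for moving scatterers with random phases that holds for any probe state.

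\section{Interferometry with all velocity classes}

We consider $N\gg1$ independent two-level atoms with transition frequency $\wA$ and decay rate $\Gamma=2\gamma$. Their velocities $\bv_j$ are Maxwellian, with rms Doppler shift $\sigma\gg\Gamma$. The excitation has wave vector $\bk$. One mode is collected, with wave vector $\bk'$ at an angle $\theta\le\pi/2$ from the backward direction $-\bk$. We write fields as envelopes at a reference frequency $\wL=\wA+\Delta$. For weak excitation and single scattering,
\begin{align}
E(t)={}&g\sum_{j=1}^N e^{\ii\phi_j}e^{\ii(\bk-\bk')\cdot\bv_jt}\nonumber\\
&\times\int_0^\infty\! ds\,\gamma\, e^{-(\gamma-\ii\delta_j)s}E_\mathrm{in}(t-s),
\label{field}
\end{align}
where $\delta_j=\Delta-\bk\cdot\bv_j$, $g$ is a coupling amplitude, and the positional phases $\phi_j$ are independent and uniform.

A photon of frequency $\omega$ has detuning $\xi=\omega-\wA-\bk\cdot\bv$ in the frame of an atom. It leaves at $\omega'=\wA+\xi+\bk'\cdot\bv$, so that
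\begin{equation}
\omega+\omega'=2\wA+2\xi+(\bk+\bk')\cdot\bv .
\label{sum}
\end{equation}
The resonance confines $\xi$ to the natural width, and the last term vanishes in the backward direction. The sum of the two frequencies is therefore Doppler-free, although each is Doppler-broadened. Its measurement does not require the selection of a velocity class.

Let the excitation be a train of short pulses with period $\tau\gg1/\sigma$. Its spectrum is a comb with teeth at $\wL+m\Omega$, $\Omega=2\pi/\tau$, which we first take to have equal powers. The collected light enters a Michelson interferometer with the same delay $\tau$. The two output rates are
\begin{align}
R_\pm&=\frac R2\left[1\pm C(\tau)\cos(2\Delta\tau+\psi)\right],\label{fringe}\\
C(\tau)&=\exp\left[-\Gamma\tau-2\sigma^2\tau^2\sin^2(\theta/2)\right].\nonumber
\end{align}
Here $R$ is the total rate of backscattered photons, and $\psi$ is the phase of the fringe that light at $\wL$ shows in the same interferometer. The corrections are of order $e^{-\sigma^2\tau^2/2}$, with $\sigma\tau\approx20$ to $40$ in the examples below. This and all later results are derived in the Supplementary information.

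Although the scattered light has the full Doppler width, its coherence thus revives at the delay $\tau$, with a visibility that is independent of temperature at $\theta=0$. Cross terms between different atoms still average to zero, as in Ref.~\cite{mika}. The fringe appears because the self-interference terms of all atoms have the same phase $2\Delta\tau$.

This phase is sensitive to the sign of $\Delta$ and keeps its full slope at $\Delta=0$. It contains no factor $\cos\theta$ and is not pulled by the slope of the Doppler profile. For short pulses it is also independent of the intensity, modulo $\pi$, to all orders in the pulse area. It determines $\wA$ modulo $\pi/\tau$ anywhere within the comb, and the integer can be fixed by a Doppler-limited measurement or by a second period. The detectors need no time resolution. Even white light gives the fringe, with visibility $C/2$, if it passes the interferometer on its way to the atoms.

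The comb also raises the photon rate. Weak excitation restricts the time-averaged population of the most strongly driven velocity class. At equal values of this population, the rate $R$ exceeds the rate $R_\mathrm{cw}$ from a single-frequency laser of any detuning by
\begin{equation}
\frac{R}{R_\mathrm{cw}}\ge\sqrt{\frac8\pi}\,\frac\sigma\Gamma\tanh\frac{\Gamma\tau}{4}.
\label{gain}
\end{equation}

\section{Spectroscopic precision}

We compare methods by their Fisher information $F$ about $\wA$, whose inverse bounds the variance of unbiased estimates. Let $\bar n=RT$ be the number of backscattered photons collected in a time $T$. The count difference between the two ports, taken at the midpoint of the fringe, gives
\begin{equation}
F_\mathrm{fringe}\ge\frac{4\tau^2C^2(\tau)}{1+\nu}\,\bar n ,\qquad \nu=R\tau\coth\frac{\Gamma\tau}2 .
\label{Ffringe}
\end{equation}
Linear inversion of the count difference already achieves the corresponding variance. The term $\nu$ accounts for photon bunching and is small for $R\ll\Gamma$. At $\theta=0$ and $\tau=1/\Gamma$, each photon then provides $4/(e\Gamma)^2\approx0.54/\Gamma^2$. An analyzer that fully resolves $\omega'$ modulo $\Omega$ raises this to $2\tau^2/\sinh^2(\Gamma\tau)$, which approaches $2/\Gamma^2$ for $1/\sigma\ll\tau\ll1/\Gamma$.

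The comparison with the coincidence method should not depend on how its data are processed. Consider chaotic light with field correlation $G(s)=\langle E^*(t)E(t+s)\rangle$, normalized so that $G(0)$ is the count rate, and a parameter that leaves $G(0)$ unchanged. We prove that the complete record of arrival times obeys
\begin{equation}
F_\mathrm{corr}\le2T\int_{-\infty}^\infty|\partial G(s)|^2\,ds ,
\label{Fgeneral}
\end{equation}
where $\partial$ is the derivative with respect to the parameter. The inequality holds at any brightness and includes correlations of all orders. It remains true when an independent classical reference field of any strength is added, so it also covers heterodyne detection.

The condition on $G(0)$ expresses that the atom number is not calibrated, so that the total rate does not reveal $\wA$. For the field of Ref.~\cite{mika}, to leading order in $\Gamma/\sigma$ and for small $\theta$, Eq.~(\ref{Fgeneral}) becomes
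\begin{equation}
F_\mathrm{corr}\le16\,\bar nR\int_0^\infty s^2C^2(s)\,ds\le\frac{4\bar n}{\Gamma^2}\,\frac R\Gamma .
\label{Fcorr}
\end{equation}
The information per photon vanishes with $R$, however strong the forward-scattered field is made. At $\theta=0$ and equal rates, the fringe is better by at least the factor $\Gamma/[e^2R(1+\nu)]$. For dilute samples its frequency uncertainty scales as $N^{-1/2}$, while that of the coincidence method grows at least as $N^{-1}$.

\begin{table}[t]
\caption{Predicted precision for two-level atoms with $\Gamma/2\pi=6.07$~MHz, and with $\sigma/2\pi=228$~MHz, $R=10^5$~s$^{-1}$ and $T=45$~s taken from Ref.~\cite{mika}. Here $\delta f=1/(2\pi\sqrt F)$. The stability measured in Ref.~\cite{mika} at $\theta=2^\circ$ was $300\pm100$~kHz.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
 & & $\theta=0$ & $\theta=2^\circ$\\ \hline
Coincidences, Eq.~(\ref{Fcorr}) & $\Gamma^2F/\bar n$ & $\le0.0105$ & $\le0.0019$\\
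 & $\delta f$ (kHz) & $\ge28$ & $\ge66$\\ \hline
Fringe, Eq.~(\ref{Ffringe}) & $\tau$ (ns) & 26 & 14\\
 & $C(\tau)$ & 0.37 & 0.47\\
 & $\Gamma^2F/\bar n$ & 0.54 & 0.24\\
 & $\delta f$ (kHz) & 3.9 & 5.9\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates both expressions at the backscattered rate reported in Ref.~\cite{mika}. The variance of the fringe measurement is below the bound by factors of about 50 and 130. This gain comes from placing the delay before the detection. At equal peak excitation the comb supplies, in addition, 15 and 8 times more photons by Eq.~(\ref{gain}), which brings $\delta f$ to 1.1 and 2.1~kHz. The reported rate was recorded behind an attenuator with transmission 0.25, and without it the two factors would be four times smaller. For a dilute sample with $R=100$~s$^{-1}$ they are a thousand times larger.

The price is an interferometer with a path difference of several meters whose phase $\psi$ must be monitored with the laser. An accuracy of 1~kHz at $\tau=14$~ns requires $\psi$ to about 0.2~mrad. The setup of Ref.~\cite{mika} already had delays up to 12~ns, used there to measure only the modulus of the coherence. At this accuracy one must also correct for photon recoil, 3.8~kHz in rubidium, and keep stray laser light out of the collected mode.

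We finally ask how much any other probe could gain. Let the incident beam be in an arbitrary quantum state, possibly entangled with a retained system, and allow any joint measurement on that system and the collected light. Within the linear response of Eq.~(\ref{field}),
\begin{equation}
F\le\frac{4\bar n}{\Gamma^2(1-\eta)} .
\label{Fq}
\end{equation}
Here $\eta<1$ is the largest fraction of the incident power that the sample can send into the collected mode. It satisfies $\eta\le(Ng)^2$, which is below $0.01$ for $10^5$ atoms and the beam waists of Ref.~\cite{mika}. Equation~(\ref{Fq}) holds for every angle and velocity distribution. The comb with a resolving analyzer is thus within a factor $\sqrt2$ of the smallest possible uncertainty at given $\bar n$.

The constant 4 cannot be lowered. It is reached at $\theta=0$ when one photon of a broadband time-energy entangled pair is scattered and its twin is retained. The Doppler shift then acts only on the mean time of the two photons, while $\wA$ is encoded in a pure state of their time difference.

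The same pairs give a counterpart of the beat of Ref.~\cite{mika} that needs no optical phase stability. Let the pump frequency be $2\wL$, delay the twin by $D$, and combine it with the scattered photon on a balanced beam splitter. The coincidence density per collected photon at a time difference $|y|<D$ is
\begin{equation}
P(y)=\frac\Gamma2e^{-\Gamma D}\Big[\cosh\Gamma y-e^{-2\sigma^2y^2\sin^2(\theta/2)}\cos2\Delta y\Big].
\label{hom}
\end{equation}
This is a time-resolved Hong-Ou-Mandel beat~\cite{hom,legero}, and the removal of the Doppler shift resembles dispersion cancellation~\cite{steinberg}. All velocity classes beat at exactly $2\Delta$, the signal is linear in $N$, and the coincidences vanish at $y=0$. Accidental coincidences restrict the pair flux to below about $\Gamma$, so the comb remains the practical choice when the measurement time is the limiting resource.

\section{Conclusions}

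Doppler-free interference in the linear scattering of light from hot atoms requires neither velocity selection nor coincidence detection. Matching an interferometer delay to the period of the excitation gives a fringe to which the whole Doppler profile contributes. For dilute samples its precision exceeds that of any photon-correlation analysis of the directly detected light by a factor that grows without bound, and it stays within a constant of the quantum limit.

These statements concern optically thin two-level vapors, as is appropriate for the rare even calcium isotopes suggested in Ref.~\cite{mika}. Alkali atoms will require a treatment of the neighboring hyperfine lines and of optical pumping. The limit (\ref{Fq}) does not cover nonlinear methods or measurements of the transmitted beam. Whether unentangled light can close the remaining factor of two in information is left open.

\begin{thebibliography}{99}
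\bibitem{dussaux} A. Dussaux \emph{et al.}, Phys. Rev. A \textbf{93}, 043826 (2016).
\bibitem{cherroret} N. Cherroret \emph{et al.}, Robust coherent transport of light in multi-level hot atomic vapors, arXiv:1812.08651.
\bibitem{demtroder} W. Demtr\"oder, \emph{Laser Spectroscopy 2: Experimental Techniques} (Springer, 2015).
\bibitem{carvalho} J. C. de Aquino Carvalho \emph{et al.}, Backward-emitted sub-Doppler fluorescence from an optically thick atomic vapor, arXiv:1710.01665.
\bibitem{mika} J. Mika, S. Joshi, L. Lachman, R. Kaiser, and L. Slodi\v{c}ka, Interference of photons from independent hot atoms, arXiv:2409.18651.
\bibitem{henyey} L. G. Henyey, Proc. Natl. Acad. Sci. USA \textbf{26}, 50 (1940).
\bibitem{hummer} D. G. Hummer, Mon. Not. R. Astron. Soc. \textbf{125}, 21 (1962).
\bibitem{moiseev} S. A. Moiseev and S. Kr\"oll, Phys. Rev. Lett. \textbf{87}, 173601 (2001).
\bibitem{bresler} S. M. Bresler \emph{et al.}, Electro-optic frequency comb Doppler thermometry, arXiv:2601.10575.
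\bibitem{barmes} I. Barmes, S. Witte, and K. S. E. Eikema, High-precision spectroscopy with counter-propagating femtosecond pulses, arXiv:1306.4368.
\bibitem{pulkin} S. A. Pulkin \emph{et al.}, Nonlinear Doppler-free comb-spectroscopy in counter-propagating fields, arXiv:1403.1428.
\bibitem{tsang} M. Tsang, Phys. Rev. Lett. \textbf{107}, 270402 (2011).
\bibitem{ng} S. Ng \emph{et al.}, Spectrum analysis with quantum dynamical systems, arXiv:1603.02137.
\bibitem{das} S. Das, A. Khan, F. Albarelli, and A. Datta, Optimal quantum spectroscopy using single-photon pulses, arXiv:2510.08386.
\bibitem{hom} C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. \textbf{59}, 2044 (1987).
\bibitem{legero} T. Legero, T. Wilk, M. Hennrich, G. Rempe, and A. Kuhn, Phys. Rev. Lett. \textbf{93}, 070503 (2004).
\bibitem{steinberg} A. M. Steinberg, P. G. Kwiat, and R. Y. Chiao, Phys. Rev. Lett. \textbf{68}, 2421 (1992).
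\bibitem{bhatt} A. Bhattacharyya, Sankhy\=a \textbf{8}, 1 (1946).
\bibitem{price} R. Price, IRE Trans. Inf. Theory \textbf{4}, 69 (1958).
\bibitem{fujiwara} A. Fujiwara and H. Imai, J. Phys. A \textbf{41}, 255304 (2008).
\bibitem{escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. \textbf{7}, 406 (2011).
\bibitem{bc} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\end{thebibliography}

\clearpage
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section*{Supplementary information}

\subsection{Scattering model}

Equation~(\ref{field}) describes damped linear dipoles on the trajectories $\mathbf r_j+\bv_jt$, with $\phi_j=(\bk-\bk')\cdot\mathbf r_j$. Each atom multiplies a spectral component by
\begin{equation}
\chi(\xi)=\frac{\gamma}{\gamma-\ii\xi}
\end{equation}
and shifts its frequency by $(\bk'-\bk)\cdot\bv_j$. We neglect collisions, multiple scattering, transit-time broadening and relativistic shifts, and the collected mode contains no unscattered light. For laser excitation we take the limit $N\gg1$, in which the field is a circular Gaussian process, as in Ref.~\cite{mika}.

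Two averages are used repeatedly. Over the normalized Lorentzian $|\chi(\xi)|^2/\pi\gamma$ and over the velocities,
\begin{equation}
\langle e^{-\ii\xi s}\rangle=e^{-\gamma|s|},\quad
\Phi(\mathbf p)\equiv\langle e^{-\ii\mathbf p\cdot\bv}\rangle=e^{-\sigma^2|\mathbf p|^2/2k^2}.
\label{averages}
\end{equation}

Recoil can be included in Eq.~(\ref{sum}). With $\omega_r=\hbar k^2/2m_\mathrm{A}$ for atomic mass $m_\mathrm{A}$, absorption occurs at $\wA+\xi+\bk\cdot\bv+\omega_r$ and emission at $\wA+\xi+\bk'\cdot(\bv+\hbar\bk/m_\mathrm{A})-\omega_r$. The sum changes by $-2\omega_r\cos\theta$, so the fringe measures $\wA-\omega_r\cos\theta$.

\subsection{First-order coherence from warm atoms}

Let $G(s)$ be the time average of $\langle E^*(t)E(t+s)\rangle$. The random phases remove cross terms between atoms, and the time average removes those between teeth. Tooth $m$ has the rest-frame detuning $\xi_m=\delta+m\Omega$ and is scattered to $\omega'-\wL=\xi_m+\bk'\cdot\bv-\Delta$. Hence
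\begin{equation}
G(s)\propto\Big\langle\sum_m|\chi(\xi_m)|^2e^{-\ii(\xi_m+\bk'\cdot\bv-\Delta)s}\Big\rangle_\bv .
\end{equation}
We apply Poisson summation,
\begin{equation}
\sum_mq(\delta+m\Omega)=\frac1\Omega\sum_l\int d\xi\,q(\xi)\,e^{\ii l(\delta-\xi)\tau},
\label{poisson}
\end{equation}
insert $\delta=\Delta-\bk\cdot\bv$, and use Eq.~(\ref{averages}). The exact result is
\begin{equation}
G(s)=R_0\sum_{l=-\infty}^\infty e^{\ii\Delta(s+l\tau)-\gamma|s+l\tau|}\,\Phi(\bk's+l\bk\tau),
\label{Gexact}
\end{equation}
with a constant $R_0$.

At $s=\tau$ the term $l=1$ equals $R_0C(\tau)e^{2\ii\Delta\tau}$, because $|\bk+\bk'|=2k\sin(\theta/2)$. For the other terms,
\begin{equation}
|\bk'+l\bk|^2/k^2=1+l^2-2l\cos\theta\ge|l-1| .
\end{equation}
Indeed, the middle expression is at least $(l-1)^2$ for $l\ge0$ and at least $1+l^2$ for $l<0$. At $s=0$ we use $l^2\ge|l|$. Summing the geometric series gives
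\begin{align}
|G(\tau)/R_0-C(\tau)e^{2\ii\Delta\tau}|&\le\epsilon,\nonumber\\
|G(0)/R_0-1|&\le\epsilon,\qquad
\epsilon=\frac{2}{e^{\sigma^2\tau^2/2}-1}.
\end{align}
Since $\epsilon<10^{-80}$ for both columns of Table~\ref{tab}, we drop such terms and set $R_0=R$. The interferometer outputs are $[E(t)\pm e^{\ii\psi}E(t+\tau)]/2$, and their mean intensities are given by Eq.~(\ref{fringe}). Equation~(\ref{Gexact}) also shows that the delay has to match the period only to a fraction of $1/\sigma$.

White light that has passed the interferometer has a spectrum proportional to $1+\cos[(\omega-\wL)\tau]$, where $\wL$ is a transmission maximum. Only $l=0$ and $l=\pm1$ then appear in Eq.~(\ref{Gexact}), with weights $1$ and $1/2$, which halves the visibility.

For Eq.~(\ref{gain}), the time-averaged excitation of one velocity class is proportional to $\sum_m|\chi(\xi_m)|^2$. By Eq.~(\ref{poisson}) this is proportional to $\sum_le^{-\gamma|l|\tau+\ii l\delta\tau}$, which has maximum $\coth(\gamma\tau/2)$ and velocity average 1. For a single frequency, $|\chi|^2$ has maximum 1 and velocity average at most $\pi\gamma/(\sqrt{2\pi}\sigma)$. The photon rate is proportional to the velocity average, and the quotient of the two mean-to-maximum ratios is Eq.~(\ref{gain}).

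\subsection{Finite bandwidth and pulse area}

Let the tooth powers follow an envelope $w(x)=\int dt\,\hat w(t)e^{-\ii xt}$, where $x=\omega-\wA=\xi+\bk\cdot\bv$. The pulse autocorrelation $\hat w$ is confined to $|t|\ll\tau$. Inserting $w$ in the average multiplies the term $l=1$ by
\begin{equation}
\int dt\,\hat w(t)\,e^{-\zeta t-\sigma^2t^2/2},\quad \zeta=\gamma+\sigma^2\tau(1-\cos\theta).
\end{equation}
This factor is real if the envelope is symmetric about $\wA$. For a slope, $w\approx1+\beta x$, it equals $1-\ii\beta\zeta$, and the frequency error is $\beta\zeta/2\tau$. A Gaussian envelope of rms width 10~GHz that is displaced by 100~MHz gives about 30~Hz for the case $\theta=2^\circ$ of Table~\ref{tab}.

Now consider instantaneous pulses of arbitrary area $A$ acting on a two-level atom with lowering operator $S$. In the rotating frame of the atom, pulse $n$ applies
\begin{equation}
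U_n=\exp\left[\tfrac A2\left(e^{-\ii n\varphi}S^\dagger-e^{\ii n\varphi}S\right)\right],\qquad\varphi=\delta\tau .
\end{equation}
The period-averaged steady-state correlation $c(\varphi)=\langle S^\dagger(t)S(t+\tau)\rangle$ is $2\pi$-periodic, so $c=\sum_lc_le^{\ii l\varphi}$ with $|c_l|\le1$. Complex conjugation reverses $\varphi$ and leaves spontaneous decay unchanged. Thus $c(-\varphi)=c(\varphi)^*$, and every $c_l$ is real. The emitted envelope is proportional to $S(t)e^{\ii(\Delta-\bk'\cdot\bv)t}$, which gives
\begin{equation}
G(\tau)\propto\sum_lc_l\,e^{\ii(l+1)\Delta\tau}\,\Phi[(\bk'+l\bk)\tau].
\end{equation}
The terms $l\ne1$ again sum to at most $\epsilon$. Saturation changes only the real amplitude $c_1$ and does not shift the fringe.

\subsection{Noise of the fringe}

Let $K$ be the mode correlation matrix of chaotic light, and let $X=\sum_{ab}Z_{ab}\hat a_a^\dagger\hat a_b$ be a weighted photon count with Hermitian $Z$. Gaussian factorization gives
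\begin{align}
\Var X&=\Tr(KZ^2)+\Tr(KZKZ)\nonumber\\
&\le(1+\|K\|)\Tr(KZ^2).
\label{var}
\end{align}
We take $T\gg\tau,1/\Gamma$. Each atom radiates a comb of spacing $\Omega$, so $K$ couples only frequencies that are equal modulo $\Omega$. Each such block is positive, and its norm is at most its trace. The trace is the spectrum folded modulo $\Omega$. By Eq.~(\ref{Gexact}) at $s=m\tau$, it equals
\begin{equation}
R\tau\sum_mC(|m|\tau)\,e^{\ii mx},\qquad x=(\omega'-\wL+2\Delta)\tau .
\label{fold}
\end{equation}
Since $C(|m|\tau)\le e^{-\Gamma|m|\tau}$, we obtain $\|K\|\le\nu$.

Every statistic obeys $F\ge(\partial\langle X\rangle)^2/\Var X$. The count difference has $Z^2\le1$, so $\Var X\le\bar n(1+\nu)$. At the midpoint of the fringe its slope is $2\tau C\bar n$, which proves Eq.~(\ref{Ffringe}). Its mean vanishes there for any $R$ and $C$, so neither has to be calibrated.

At $\theta=0$, Eq.~(\ref{fold}) shows that the variable $x$ of a photon has the density
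\begin{equation}
p(x)=\frac1{2\pi}\frac{1-r^2}{1-2r\cos x+r^2},\qquad r=e^{-\Gamma\tau}.
\end{equation}
From $p'=-\pi^{-1}\sum_{m\ge1}mr^m\sin mx$ and $p'/p=-2\sum_{m\ge1}r^m\sin mx$ we find $\int p'^2/p\,dx=2r^2/(1-r^2)^2$. Weighting each photon by $Z=p'/p$, and using Eq.~(\ref{var}) with $|\partial x|=2\tau$, gives
\begin{equation}
F\ge\frac{\bar n}{1+\nu}\,\frac{2\tau^2}{\sinh^2\Gamma\tau}
\end{equation}
for the resolving analyzer.

\subsection{Information in photon arrival times}

Divide the record into short bins $a$. The amplitude in a bin is $z_a=\alpha_a+b_a$. Here $\alpha$ is circular Gaussian with $K_{ab}=\langle\alpha_a\alpha_b^*\rangle$ and $\partial K_{aa}=0$. The reference field $b$ is independent of $\alpha$ and of the parameter. Given $I_a=|z_a|^2$, the counts $n_a$ are independent Poisson variables with joint probability $p(n|I)$.

Let $f(n)$ be any bounded real statistic and $u(I)=\sum_nf(n)p(n|I)$ its conditional mean. Subscripts on $u$ and $p$ denote derivatives with respect to the $I_a$. We have
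\begin{equation}
\frac{p_a}p=\frac{n_a-I_a}{I_a},\qquad
\frac{p_{ab}}p=\frac{p_a}p\frac{p_b}p-\delta_{ab}\frac{n_a}{I_a^2}.
\end{equation}
At fixed $I$, the functions $p_{ab}/p$ with $a\le b$ have zero mean and are mutually orthogonal. Their squared norms are $1/(I_aI_b)$ for $a<b$ and $2/I_a^2$ for $a=b$, and their scalar products with $f$ are $u_{ab}$. Bessel's inequality, used as in the Bhattacharyya bound~\cite{bhatt}, gives
\begin{equation}
\Var f\ge\langle\Var(f|I)\rangle\ge\frac12\sum_{a,b}\langle I_aI_bu_{ab}^2\rangle .
\label{bessel}
\end{equation}

The derivative of a Gaussian average with respect to its covariance is given by Price's identity~\cite{price}, $\partial\langle u\rangle=\sum_{ab}\partial K_{ab}\langle\partial^2u/\partial\alpha_a\partial\alpha_b^*\rangle$. Because $u$ depends only on the intensities,
\begin{equation}
\partial\langle f\rangle=\sum_{a,b}\partial K_{ab}\,\langle\delta_{ab}u_a+z_a^*z_bu_{ab}\rangle .
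\end{equation}
The first term vanishes, since $\partial K_{aa}=0$. The Cauchy-Schwarz inequality and Eq.~(\ref{bessel}) then give
\begin{align}
(\partial\langle f\rangle)^2&\le\sum_{a,b}|\partial K_{ab}|^2\sum_{a,b}\langle I_aI_bu_{ab}^2\rangle\nonumber\\
&\le2\Var f\,\sum_{a,b}|\partial K_{ab}|^2 .
\end{align}
The Fisher information is the supremum of $(\partial\langle f\rangle)^2/\Var f$ over $f$, so $F\le2\sum_{ab}|\partial K_{ab}|^2$. For bins of width $dt$ we have $K_{ab}=G(t_a-t_b)\,dt$. As $dt\to0$ the bound tends to $2\int_0^T\!\int_0^T|\partial G(t-t')|^2dt\,dt'$, which implies Eq.~(\ref{Fgeneral}). Splitting the counts between two detectors, jitter, dead time and dark counts are random processing of this record and cannot increase $F$.

For single-frequency excitation and $\sigma\gg\Gamma$, the resonant atoms have $\bk\cdot\bv=\Delta-\xi$ with Lorentzian $\xi$. The backscattered frequency is $\omega'-\wL=-(1+\cos\theta)(\Delta-\xi)+kv_\perp\sin\theta$, where $v_\perp$ is a transverse velocity component. The forward field follows by reversing the sign of $\cos\theta$. Thus $G=G_\mathrm B+G_\mathrm F$, with $R_\mathrm B=R$ and
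\begin{equation}
G_\mathrm{B,F}(s)=R_\mathrm{B,F}\,e^{(1\pm\cos\theta)(\ii\Delta s-\gamma|s|)-\sigma^2s^2\sin^2\theta/2}.
\end{equation}
Both rates are proportional to $N$ and to the same Doppler profile. We vary $N$ together with $\wA$ so that they stay fixed. An estimator that is unbiased for every $N$ is unbiased along this curve, so its variance is bounded by the inverse of Eq.~(\ref{Fgeneral}).

For small $\theta$ we have $|\partial G_\mathrm B|=2R|s|C(|s|)$. The ratio $|\partial G_\mathrm F/\partial G_\mathrm B|$ is $(R_\mathrm F/R)\tan^2(\theta/2)\,e^{\Gamma|s|\cos\theta}$. It vanishes at $\theta=0$, and it changes the integral by less than 1\% for $\theta=2^\circ$ and $R_\mathrm F/R=5.4$, the values of Ref.~\cite{mika}. This gives the first inequality of Eq.~(\ref{Fcorr}). The second follows from $\int_0^\infty s^2e^{-2\Gamma s}ds=1/(4\Gamma^3)$.

For the case $\theta=2^\circ$ of Table~\ref{tab}, $C^2(s)=e^{-2x-ax^2}$ with $x=\Gamma s$ and $a=1.72$. The product $x^2C^2$ is largest at $x=0.525$. Its integral over $x>0$ is $[(a+2)J-1]/2a^2=0.044$, where $J=\sqrt{\pi/4a}\,e^{1/a}\operatorname{erfc}(a^{-1/2})$.

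\subsection{Quantum limit}

We use the purification method of Refs.~\cite{fujiwara,escher}. The quantum Fisher information bounds $F$ for every measurement~\cite{bc}. It is convex, does not increase under a partial trace, and is at most $4\|\partial\Psi\|^2$ for a pure state $\Psi$. In this section $\partial=\partial/\partial\wA$.

For fixed phases and velocities, Eq.~(\ref{field}) defines a passive linear channel with vacuum noise. Its transfer operator is $M=\sum_je^{\ii\phi_j}M_j$, where $M_j$ is the filter $g\chi(\omega-\wA-\bk\cdot\bv_j)$ followed by a unitary frequency shift. By definition $\|M\|^2\le\eta$, and $|\chi|\le1$ gives $\|M\|\le Ng$. For Gaussian modes, $g$ is at most the resonant cross section $3\lambda^2/2\pi$ divided by $\pi w_\mathrm Ew_0$. This is $9\times10^{-7}$ for $\lambda=780$~nm and the waists $w_\mathrm E=1.1$~mm and $w_0=95~\mu$m.

The phases are uniform, so multiplying all $M_j$ by $e^{\ii\wA/\Gamma}$ leaves the averaged output state unchanged. We make this replacement and use
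\begin{equation}
\Big(\partial+\frac\ii\Gamma\Big)\chi=-\frac\ii\Gamma\,\frac{\gamma+\ii\xi}{\gamma-\ii\xi}\,\chi .
\end{equation}
The middle fraction has unit modulus at every detuning. Therefore $\partial M_j^\dagger\partial M_j=M_j^\dagger M_j/\Gamma^2$ for every velocity. Averaging over the phases removes the cross terms and leaves
\begin{equation}
\langle\partial M^\dagger\partial M\rangle=\langle M^\dagger M\rangle/\Gamma^2 .
\label{key}
\end{equation}

For each atomic configuration, extend $M$ to the isometry
\begin{equation}
V=\begin{pmatrix}M\\ WQ\end{pmatrix},\qquad Q=(1-M^\dagger M)^{1/2},
\end{equation}
where $W(\wA)$ is any unitary on the unobserved modes. At the working point choose $W=1$ and
\begin{equation}
\partial W=-Q^{-1}(M^\dagger\partial M+Q\,\partial Q)\,Q^{-1}.
\end{equation}
This operator is anti-Hermitian, as required, because $M^\dagger M+Q^2=1$. It gives $\partial(WQ)=-Q^{-1}M^\dagger\partial M$. Hence $V^\dagger\partial V=0$ and
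\begin{equation}
\partial V^\dagger\partial V=\partial M^\dagger(1-MM^\dagger)^{-1}\partial M\le\frac{\partial M^\dagger\partial M}{1-\eta}.
\label{dV}
\end{equation}

We may take the input, including the retained system, to be pure. Its $n$-photon component evolves with $V^{\otimes n}$. In $\|\partial\Psi\|^2$, the terms in which the two derivatives act on different photons contain $V^\dagger\partial V$ and vanish. What remains is $\Tr(K_\mathrm{in}\partial V^\dagger\partial V)$, where $K_\mathrm{in}$ is the mode correlation matrix of the input. Convexity and Eqs.~(\ref{dV}) and (\ref{key}) give
\begin{equation}
F\le\frac{4\Tr(K_\mathrm{in}\langle M^\dagger M\rangle)}{\Gamma^2(1-\eta)} .
\end{equation}
The trace equals $\bar n$, which proves Eq.~(\ref{Fq}).

\subsection{Entangled photon pairs}

Take one pair with amplitude $a(t_2)\,q(t_1-t_2)$, where $t_1$ refers to the probe photon and $t_2$ to its twin. We consider the limit in which $q$ is short compared with $1/\sigma$ and the pump envelope $a$ is long compared with $1/\Gamma$. Conditioned on collection, the phase average leaves a mixture of single-atom amplitudes. With $s=t_1-t_2$ and $\bar t=(t_1+t_2)/2$, Eq.~(\ref{field}) gives
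\begin{align}
\Psi_\bv&=a(\bar t)\,e^{\ii(\bk-\bk')\cdot\bv\bar t}\,e^{-\ii(\bk+\bk')\cdot\bv s/2}\,h(s),\label{pair}\\
h(s)&=\sqrt\Gamma\,e^{(\ii\Delta-\gamma)s}\,\Theta(s),\nonumber
\end{align}
where $\Theta$ is the step function.

At $\theta=0$ the variable $s$ is in the pure state $h$ for every velocity. Let $h_0$ be this state at the working point. Then $h_0$ and $h_1=(\Gamma s-1)h_0$ are orthonormal, and $\partial h/\partial\Delta=\ii(h_0+h_1)/\Gamma$. A small change $d\Delta$ makes the probabilities of the two projections on $(h_0\pm\ii h_1)/\sqrt2$ equal to $1/2\pm d\Delta/\Gamma$, to first order. This joint measurement has Fisher information $4/\Gamma^2$ per collected photon, so Eq.~(\ref{Fq}) is tight in the dilute limit $\eta\to0$.

Behind the beam splitter, a coincidence with time difference $y$ arises in two ways, related by exchanging the photons. They have the same $\bar t$ and have $s=D\pm y$. The first Doppler factor of Eq.~(\ref{pair}) is therefore common to both, and
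\begin{equation}
P(y)=\frac14\Big\langle\big|h(D+y)\,e^{-\ii(\bk+\bk')\cdot\bv y}-h(D-y)\big|^2\Big\rangle_\bv .
\end{equation}
Expanding the square for $|y|<D$ and using Eq.~(\ref{averages}) gives Eq.~(\ref{hom}).

\end{document}
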